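\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\def\AA{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calA{\mathcal{A}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\Ed{\calE^\dagger}
\def\Gcon{\Gamma_{\mathrm{con}}}
\def\be{\mathbf{e}}
\def\bb{\mathbf{b}}
\def\bs{\mathbf{s}}
\def\bv{\mathbf{v}}
\def\by{\mathbf{y}}

\begin{document}

\title{Descent of morphisms of overconvergent isocrystals without Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that on any variety over a perfect field of characteristic $p>0$,
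the forgetful functor from quasi-unipotent overconvergent isocrystals to
convergent isocrystals is fully faithful. No Frobenius structure is assumed.
More generally, we determine all groups of $p$-adic exponents for which
this holds. The absence of Liouville numbers is necessary but not
sufficient, and the only further obstruction is a hypergeometric series.
The analogous statement over $k((t))$ is true for modules that come from a
curve, and false in general.
\end{abstract}

Tsuzuki conjectured \cite[Conjecture~1.2.1]{Tsu02} that the forgetful functor
$j^*$ from overconvergent to convergent isocrystals on a smooth variety is
fully faithful, both with and without Frobenius structures. With Frobenius
structures the question reduces to one over $k((t))$. There it was settled by
Tsuzuki \cite{Tsu96} for unit-root crystals, by de~Jong \cite{dJ98} for
crystals over $k[[t]]$, and by Kedlaya \cite{Ked01} for quasi-unipotent
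crystals. Kedlaya \cite{Ked04a} then obtained the general local and global
statements with the help of the $p$-adic local monodromy theorem. These
arguments depend on the slopes of Frobenius, and it is noted in \cite{Ked04a}
that they do not apply in its absence. Abe \cite{Abe} showed that without
Frobenius structures the conjecture is false as stated.

We show that the conjecture is true without Frobenius structures under the
monodromy hypothesis of \cite{Ked01}: on any variety, $j^*$ is fully faithful
on quasi-unipotent overconvergent isocrystals (Corollary~\ref{cor:qu}).
Over a perfect field this contains the main theorem of \cite{Ked04a}.
It also implies that convergent isocrystals on a smooth proper variety
restrict fully faithfully to any dense open subset.

In fact we find the exact range of validity in terms of exponents
(Theorem~\ref{thm:main}). Let $\Sigma$ be a subgroup of $\ZZ_p$ containing
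$\ZZ$, and consider the overconvergent isocrystals whose local exponents lie in
$\Sigma$ after a finite cover. Then $j^*$ is fully faithful on these, for all
varieties, if and only if $\Sigma$ contains no Liouville number and
\[
\limsup_{n \to \infty}\ \min_{1 \leq i \leq r}\
\frac{\alpha_i \bmod p^n}{p^n} > 0
\qquad \text{for all } r \geq 1 \text{ and }
\alpha_1, \dots, \alpha_r \in \Sigma \setminus \ZZ .
\]
The second condition does not follow from the first, so the customary
non-Liouville hypothesis does not repair Tsuzuki's conjecture.

The main step is a local theorem over $k((t))$ for modules that come from a
curve (Theorem~\ref{thm:local}). It complements the local theorems of
\cite{Ked01, Ked04a}, which require a Frobenius structure but no curve.
One cannot dispense with both hypotheses: Section~\ref{sec:disc} gives a
counterexample with trivial local monodromy.

As in \cite{dJ98, Ked01}, we regard a horizontal section as a linear form on the
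dual module. In place of slope filtrations we use the projectors that select
the powers of $t$ in one class modulo $p^n$; these come from the work of
Christol and Dwork on Frobenius antecedents and exponents \cite{CD, Dw}.
We combine them with the Dwork--Robba bound \cite{DR} and with a zero estimate
in the spirit of Shidlovskii's lemma, which is the only place where the curve
is used. The passage to higher dimension through \'etale covers of affine
space follows \cite{Ked04a}.

\section{Notations}

Our rings are essentially those of \cite{Ked01}. The table lists them along with
some other recurring symbols.

\begin{list}{}{\setlength{\itemsep}{0pt}
\setlength{\parsep}{0pt}
\setlength{\labelwidth}{0.75in}
\setlength{\leftmargin}{1in}
\setlength{\labelsep}{0.25in}}
\item[$k$] A perfect field of characteristic $p>0$
\item[$\calO$, $K$] A finite totally ramified extension of $W(k)$, and its
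fraction field, with $|p| = p^{-1}$
\item[$\Omega$] The ring $\calO[[t]]$
\item[$\Gamma$] The $p$-adic completion of $\Omega[t^{-1}]$
\item[$\Gcon$] The elements of $\Gamma$ that converge on some annulus
$\rho \leq |t|<1$
\item[$\calE$, $\Ed$] The fields $\Gamma[1/p]$ and $\Gcon[1/p]$
\item[$\calR$] The Robba ring of series over $K$ that converge on some annulus
$\rho \leq |t| < 1$
\item[$|g|_\rho$, $|g|$] For $g = \sum g_i t^i$, the quantities
$\sup_i |g_i|\rho^i \in [0,\infty]$ and $\sup_i |g_i|$; for a matrix, the
maximum over the entries
\item[$\theta$] The derivation $t\,d/dt$
\item[$\{\alpha\}_n$] For $\alpha \in \ZZ_p$, the real number
$(\alpha \bmod p^n)/p^n \in [0,1)$
\item[$\calA_n$] The ring of functions $h: \ZZ_p \to \ZZ_p$ such that
$h(a+p^n x) \in \ZZ_p\langle x \rangle$ for every $a \in \ZZ_p$
\end{list}

A \emph{$\nabla$-module} over $\calE$, $\Ed$ or $\calR$ is a finite free module
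with an operator $\theta$ satisfying the Leibniz rule. A \emph{lattice} $\Lambda$
in a $\nabla$-module $V$ over $\calE$ is the $\Gamma$-span of a basis. It defines
a norm $|\cdot|_\Lambda$ on $V$ and on bounded $K$-linear operators on $V$. We
call $V$ \emph{solvable} if $|\binom{\theta}{j}|_\Lambda\, \eta^j \to 0$ for all
$\eta<1$. This is the usual condition, since
$\binom{\theta}{j} = t^j (d/dt)^j/j!$.

Suppose that $k$ is algebraically closed. A finite separable extension $L$ of
$k((t))$ determines rings $\Ed_L$, $\calE_L = \calE \otimes_{\Ed} \Ed_L$ and
$\calR_L$, which are of the same kind in a new variable. Let $C$ be a smooth
connected affine curve over $k$, and lift its smooth compactification to $\calO$.
At each boundary point $Q$ of $C$, a local parameter $t_Q$ on the lift identifies
the residue disc with $|t_Q|<1$. For $\rho \in p^{\QQ}$ with $\rho \leq 1$, let
$W_\rho$ be the affinoid obtained by removing the discs $|t_Q|<\rho$.
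Expansion in $t_Q$ embeds $\calO(W_1)$ isometrically in $\calE$, compatibly with
reduction, and maps $\calO(W_\rho)$ into $\Ed$ for $\rho<1$. An overconvergent
isocrystal $\calM$ on $C$ is a vector bundle with connection on $W_\rho$, for some
$\rho<1$, whose Taylor series have radius of convergence $1$ over $W_1$. (On a
curve, the usual condition on strict neighborhoods follows by log-convexity.) It
gives a $\nabla$-module $M_Q$ over $\Ed$ with $M_Q \otimes \calE$ solvable. Its
restriction to $W_1$ is $j^*\calM$.

A number $\alpha \in \ZZ_p \setminus \ZZ$ is \emph{Liouville} if for some $\eta<1$,
there are infinitely many $m \in \ZZ$ with $|\alpha - m| \leq \eta^{|m|_\infty}$.
A finite set $S \subset \ZZ_p$ is \emph{admissible} if $S \subset \ZZ$ or
\[
\limsup_{n \to \infty}\ \min_{\alpha \in S \setminus \ZZ} \{\alpha\}_n > 0 .
\]

Throughout, $\Sigma$ is a subgroup of $\ZZ_p$ containing $\ZZ$. A $\nabla$-module
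over $\calR$ is \emph{$\Sigma$-unipotent} if it is a successive extension of rank
$1$ modules, each with a generator $\by$ such that $\theta\by = \alpha\by$ for some
$\alpha \in \Sigma$. Now let $k$ be any perfect field, and let $X$ be a variety
over $k$, that is, a reduced separated scheme of finite type. An overconvergent
isocrystal $\calM$ on $X$ is \emph{of type $\Sigma$} if the following holds for
every algebraically closed $k' \supseteq k$, every smooth curve $C$ over $k'$ with a
map $C \to X_{k'}$, and every boundary point $Q$ of $C$: the module $M_Q$ of the
pullback of $\calM$ becomes $\Sigma$-unipotent over some $\calR_L$. Here the
coefficients are extended to $K \otimes_{W(k)} W(k')$. We say
\emph{quasi-unipotent} for type $\ZZ$. By the local monodromy theorem
\cite{And, Ked04b, Meb}, overconvergent $F$-isocrystals are quasi-unipotent.

We need Amice's description of $\calA_n$ \cite{Ami};
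see also \cite[Th\'eor\`eme~I.4.7]{Col}.

\begin{prop}[Amice] \label{prop:amice}
The elements of $\calA_n$ are exactly the sums
$\sum_{j \geq 0} c_j \lfloor j/p^n \rfloor! \binom{x}{j}$ with $c_j \in \ZZ_p$ and
$c_j \to 0$. In particular, the polynomials in $\calA_n$ are $p$-adically dense
in $\calA_n$.
\end{prop}

\section{Stable lattices}

In this section $V$ is a solvable $\nabla$-module of rank $r \geq 1$ over $\calE$.
We construct an increasing sequence of lattices in $V$, show that it grows at a
bounded rate, and find generators for its terms.

The first lemma is due to Dwork and Robba \cite{DR}. We reproduce their argument
in the form that we need.

\begin{lemma} \label{lem:dr}
If $\Lambda$ is a $\theta$-stable lattice in $V$, then
$|\binom{\theta}{j}|_\Lambda \leq j^{r-1}$ for all $j \geq 1$.
\end{lemma}
\begin{proof}
Let $\calF$ be the fraction field of the ring of series in $\calE[[z]]$ that
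converge for $|z|<1$, with the Gauss norm at a radius $\eta<1$. Put
$\partial = d/dz$ and $\partial^{[j]} = \partial^j/j!$, so that $\partial^{[j]}$ has
norm at most $\eta^{-j}$ on $\calF$. Give differential operators the
submultiplicative norm $\|\sum g_i \partial^i\| = \max |g_i| \eta^{-i}$.

We claim that on an $\calE$-subspace $W \subset \calF$ of dimension at most $m$, the
operator $\partial^{[j]}$ agrees with an operator $Q_j$ of order less than $m$ with
$\|Q_j\| \leq \max(1,j)^{m-1}\eta^{-j}$. For $W=0$ take $Q_j=0$. Otherwise pick
$0 \neq u \in W$, and let $Q'_j$ be the operators given by induction for the
smaller space $\partial(u^{-1}W)$. By the Leibniz rule we may take
\[
Q_j = \Big( \partial^{[j]}(u) + \sum_{l=1}^j \partial^{[j-l]}(u)\, l^{-1}
Q'_{l-1} \circ \partial \Big) \circ u^{-1},
\]
and the bound follows from $|l^{-1}| \leq j$.

Write $\nabla = t^{-1}\theta$, and let $\be_1, \dots, \be_r$ be a basis of $\Lambda$.
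Put $\nabla^j \be_a = \sum_b (G_j)_{ab}\be_b$, so that $|G_j| \leq 1$. The Taylor map
$T(\bv) = \sum_j \nabla^j(\bv) z^j/j!$ satisfies $\partial T = T\nabla$, and is
semilinear over the isometric Taylor map $\tau: \calE \to \calF$. The vectors
$T(\be_b)$ lie in $\calF^r$ by solvability, and are linearly independent over
$\calF$. Apply the claim to the span of the coordinates of $T(\be_a)$, and write
$Q_j = \sum_{i<r} g_i\partial^i$. This gives
$\tau((G_j)_{ab})/j! = \sum_{i<r} g_i\, \tau((G_i)_{ab})$, so
$|G_j/j!| \leq j^{r-1}\eta^{-j}$. Let $\eta \to 1$. The bound passes from the basis
to all of $\Lambda$ by the Leibniz rule, because $\binom{\theta}{i}$
preserves $\Gamma$.
\end{proof}

Since $|\lfloor j/p^n \rfloor!|$ decays exponentially in $j$, we may substitute
$\theta$ for $x$ in Proposition~\ref{prop:amice}. This defines an operator $h(\theta)$
on $V$ for each $h \in \calA_n[1/p]$, and these operators are uniformly bounded for
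$h \in \calA_n$. On $\calE$ itself, $h(\theta)\sum g_i t^i = \sum h(i) g_i t^i$. The
following facts hold for polynomials, and hence in general by continuity. The map
$h \mapsto h(\theta)$ is a ring homomorphism compatible with horizontal maps, we have
$h(\theta)t^c = t^c h(\theta+c)$, and
\begin{equation} \label{eq:leibniz}
h(\theta)(g\bv) = \sum_{j \geq 0} \binom{\theta}{j}(g) \cdot
h^{\langle j \rangle}(\theta)\bv \qquad (g \in \calE,\ \bv \in V).
\end{equation}
Here $h^{\langle j \rangle}$ is the $j$-th forward difference of $h$. If
$h \in \calA_n$, then $h^{\langle j \rangle}$ lies in $\calA_n$ and tends to $0$ there,
by density of polynomials.

Let $\pi_{a,n}$ be the operator attached to the characteristic function of
$a + p^n\ZZ_p$, which lies in $\calA_n$. For $a \in \ZZ/p^n\ZZ$ these are orthogonal
projectors with sum $1$. If $h$ has period $p^n$, then
$h^{\langle j \rangle}(\theta) = \sum_c h^{\langle j \rangle}(c)\pi_{c,n}$, so the right side
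of \eqref{eq:leibniz} equals $\sum_c h(\theta+c)(g)\,\pi_{c,n}(\bv)$. In particular,
\begin{equation} \label{eq:graded}
\pi_{a,n}(g\bv) = \sum_{b+c \equiv a} \pi_{b,n}(g)\,\pi_{c,n}(\bv).
\end{equation}

Fix any basis $\be_1, \dots, \be_r$ of $V$. Let $\Lambda_n$ be the $\Gamma$-span of the
vectors $h(\theta)\be_i$ for $h \in \calA_n$ and $1 \leq i \leq r$. It is bounded and
contains the $\be_i$, so it is a lattice. By \eqref{eq:leibniz}, it is stable under
$\calA_n$.

\begin{lemma} \label{lem:growth}
There is a constant $c_r$, depending only on $p$ and $r$, such that
$|h(\theta)|_{\Lambda_n} \leq c_r\, p^{(r-1)\ell}$ for all $n, \ell \geq 0$ and all
$h \in \calA_{n+\ell}$.
\end{lemma}
\begin{proof}
Put $q = p^n$ and $u = t^q$. The field $\calE_0 = \pi_{0,n}\calE$ is a copy of $\calE$ in
the variable $u$. By \eqref{eq:graded}, $V_0 = \pi_{0,n}V$ is a vector space over
$\calE_0$. With $\Lambda' = \Lambda_n \cap V_0$, we have
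\[
V = \bigoplus_{c=0}^{q-1} t^c V_0, \qquad
\Lambda_n = \bigoplus_{c=0}^{q-1} t^c \Lambda'.
\]
So $V_0$ has dimension $r$, and $\Lambda'$ is a lattice in it. The operator
$\theta_0 = \theta/q$ makes $V_0$ a $\nabla$-module for $u\,d/du$.

For $g \in \calA_m$, let $g^\flat \in \calA_{n+m}$ be equal to $g(x/q)$ on $q\ZZ_p$ and
to $0$ elsewhere. If $g$ is a polynomial, then $g^\flat(\theta) = g(\theta_0)$ on $V_0$.
Taking $g = x$ and $m=0$ shows that $\Lambda'$ is $\theta_0$-stable. Taking
$g = \lfloor j/p^m \rfloor! \binom{x}{j}$ shows that
$\lfloor j/p^m \rfloor! \binom{\theta_0}{j}$ is bounded in $j$ for each $m$. As
$|\lfloor j/p^m \rfloor!| \geq p^{-j/p^m}$, it follows that $V_0$ is solvable. By
continuity, $g^\flat(\theta) = g(\theta_0)$ on $V_0$ for all $g \in \calA_m$.

Now let $h \in \calA_{n+\ell}$ and $\bv \in V_0$. Then
$h(\theta)t^c\bv = t^c g(\theta_0)\bv$, where $g(x) = h(c+qx)$ lies in $\calA_\ell$.
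Proposition~\ref{prop:amice} and Lemma~\ref{lem:dr}, applied to $V_0$, give
\[
|g(\theta_0)|_{\Lambda'} \leq \sup_{j \geq 0} |\lfloor j/p^\ell \rfloor!| \max(1,j)^{r-1}
\leq p^{(r-1)\ell} \sup_{i \geq 0} |i!|\,(i+1)^{r-1}.
\]
The last supremum is finite, and serves as $c_r$.
\end{proof}

\begin{lemma} \label{lem:basis}
There is an integer $J$ such that for every $n$, the lattice $\Lambda_n$ has a basis
consisting of vectors $\lfloor j/p^n \rfloor! \binom{\theta}{j}\be_i$ with $j < Jp^n$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:amice}, the vectors of this form with $j$ unrestricted span
$\Lambda_n$ modulo the maximal ideal of $\Gamma$. Suppose that
$p^{n+\ell-1} \leq j < p^{n+\ell}$ with $\ell \geq 1$. Then $\binom{x}{j} \in \calA_{n+\ell}$,
so by Lemma~\ref{lem:growth} the corresponding vector has $\Lambda_n$-norm at most
$|(p^{\ell-1})!|\, c_r\, p^{(r-1)\ell}$. This is less than $1$ once $\ell$ exceeds a bound
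independent of $n$. Nakayama's lemma completes the proof.
\end{proof}

\section{More on constant connections}

Let $B$ be an $r \times r$ matrix over $K$ with eigenvalues in $\ZZ_p$ and spectral
projectors $P_\lambda$. For $h \in \calA_n$ and $i \in \ZZ$, put
\begin{equation} \label{eq:matrix}
h(B+i) = \sum_\lambda \sum_{l<r} \frac{h^{(l)}(\lambda+i)}{l!} (B-\lambda)^l P_\lambda .
\end{equation}
This has the usual meaning when $h$ is a polynomial. Its norm is at most
$p^{n(r-1)}$ times a constant depending only on $B$. In particular, $|\binom{B}{j}|$ grows
at most polynomially in $j$.

We say that a $\nabla$-module over $\calR$ is \emph{constant with exponents in $S$},
for $S \subseteq \ZZ_p$, if $\theta$ acts on some basis by a matrix $B$ over $K$ with
eigenvalues in $S$. A change of coordinate, or a lift of a totally ramified extension of
$k((t))$, has the form $t = cu^e(1+g)$ with $|g|_\rho<1$ for $\rho$ near $1$. The series
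$(1+g)^{-B}$ then converges over the Robba ring, and changing basis by it turns the
matrix of $u\,d/du$ into $eB$. So the notion is independent of the coordinate, and
$\Sigma$-unipotence is preserved by pullback.

It follows that isocrystals of type $\Sigma$ are stable under tensor products, duals and
extensions. It also follows that on a smooth curve, the condition need only be checked at
the boundary points of the curve itself over $\overline{k}$, since an isocrystal is trivial on
the residue disc of any other point. The next lemma is standard.

\begin{lemma} \label{lem:constant}
If $\Sigma$ contains no Liouville number, then every $\Sigma$-unipotent module over
$\calR$ is constant with exponents in $\Sigma$.
\end{lemma}
\begin{proof}
Multiplying generators by powers of $t$, we may take all exponents from a fixed set of
representatives of $\Sigma/\ZZ$. By induction on the rank, there is a basis
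$(\by, \by_r)$ with $\theta\by = \by B$ and $\theta\by_r = \alpha\by_r + \by g$, where $B$ is
constant and $g = \sum g_i t^i$ is a column over $\calR$. For $i \neq 0$ the matrix
$B+i-\alpha$ is invertible, and the norm of its inverse grows subexponentially in $|i|_\infty$.
Hence $w = \sum_{i \neq 0} (B+i-\alpha)^{-1}g_i t^i$ has entries in $\calR$. Replacing $\by_r$
by $\by_r - \by w$ replaces $g$ by $g_0$.
\end{proof}

The following estimate is our only use of admissibility. Its proof begins with a weak
form of the matrix factorization of \cite[Proposition~6.5]{Ked04b}.

\begin{lemma} \label{lem:small}
Let $N$ be a $\nabla$-module over $\Ed$ with basis $\be_1, \dots, \be_r$, and let
$S \subset \ZZ_p$ be finite and admissible. Suppose that $N \otimes \calE$ is solvable and that
$N \otimes \calR$ is constant with exponents in $-S$. For each $\rho<1$ close enough to $1$, there
exist a basis of $N$, an integer $a_0 > 0$, a real number $\delta \in (0,1)$ and an infinite set
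$I$ of positive integers with the following property. For each member $\bs$ of that basis and each
integer $a \geq a_0$, the coordinates of $\pi_{-a,n}\bs$ in the basis $\be_i$ satisfy
\[
|\pi_{-a,n}\bs|_\rho \leq \rho^{\delta p^n}
\qquad \text{for all sufficiently large } n \in I.
\]
\end{lemma}
\begin{proof}
Let $\by$ be a basis of $N \otimes \calR$ with $\theta\by = \by B$, where $B$ is constant with
eigenvalues in $-S$. Write $\be = \by U$, and take $\rho$ such that $U$ and $U^{-1}$ converge on
$\rho \leq |t| < 1$. Truncating $U^{-1}$ gives a Laurent polynomial matrix $Z_0$ with
$UZ_0 = 1 + H$ and $|H|_\rho<1$. Denote the part of a series involving negative powers of $t$ by
a superscript $-$. By the contraction principle, the equation $Y = -(H(1+Y))^-$ has a solution
that converges on $|t| \geq \rho$, with $|Y|_\rho<1$. Then $Z = Z_0(1+Y)$ has entries in $\Ed$.
The matrix $UZ$ involves no negative powers of $t$, and $|UZ-1|_\rho<1$. Thus $\be Z$ is a basis
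of $N$, each of whose members has the form
\[
\bs = \by \sum_{i \geq 0} w_i t^i
\]
with the series convergent on the open unit disc.

For $h \in \calA_n$, the coordinate vector of $h(\theta)\bs$ in the basis $\be$ is
\[
U^{-1}\sum_{i \geq 0} h(B+i) w_i t^i .
\]
Indeed, this holds for polynomials, and each Laurent coefficient of either side is continuous in
$h \in \calA_n$. Take for $h$ the characteristic function of $-a + p^n\ZZ_p$. By
\eqref{eq:matrix}, $h(B+i)$ is a sum of some of the $P_\lambda$, so it is bounded independently of
$n$ and $i$. It vanishes unless $i \equiv \alpha - a \pmod{p^n}$ for some $\alpha \in S$.

Choose $\epsilon \in (0,1/2)$ and an infinite set $I$ such that $\{\alpha\}_n \geq 2\epsilon$ for all
$n \in I$ and $\alpha \in S \setminus \ZZ$. Choose $a_0 > 0$ larger than every integer in $S$. For
fixed $a \geq a_0$ and large $n \in I$, we then have $\{\alpha-a\}_n \geq \epsilon$ for all
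$\alpha \in S$. So only terms with $i \geq \epsilon p^n$ occur in the sum. Since
$|w_i| = O(\rho^{-i/2})$, we get $|\pi_{-a,n}\bs|_\rho = O(\rho^{\epsilon p^n/2})$, and we may take
$\delta = \epsilon/3$.
\end{proof}

\section{Descent of horizontal sections}

Here is the Frobenius-free form of \cite[Conjecture~1.2.1]{Tsu02}, which by
\cite{Abe} cannot hold without some restriction.

\begin{conj} \label{conj:tsuzuki}
If $\calM_1$ and $\calM_2$ are overconvergent isocrystals on $X$, then every morphism
$j^*\calM_1 \to j^*\calM_2$ comes from a unique morphism $\calM_1 \to \calM_2$.
\end{conj}

Uniqueness always holds, since a morphism of isocrystals that vanishes at all closed
points is zero. Existence amounts to the overconvergence of the horizontal sections of
$j^*(\calM_1^* \otimes \calM_2)$. We first treat a single boundary point of a curve. No
hypothesis is needed at the other boundary points.

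\begin{theorem} \label{thm:local}
Let $k$ be algebraically closed. Let $\calM$ be an overconvergent isocrystal on a smooth
connected affine curve $C$ over $k$, let $P$ be a boundary point, and put $M = M_P$. Suppose that for
some finite separable extension $L$ of $k((t))$, the module $M \otimes \calR_L$ is constant with
exponents in a finite admissible set $S$. Then every horizontal element of
$M \otimes_{\Ed} \calE$ belongs to $M$.
\end{theorem}
\begin{proof}
The field $L$ is the completion, at a point over $P$, of the function field of a finite \'etale
cover of an open subset of $C$. Since $\calE \cap \Ed_L = \Ed$, we may pass to this cover and
assume that $L = k((t))$. Shrinking $C$, we may assume that for $\rho$ near $1$, the function
$t = t_P$ and the form $dt$ have no zeros or poles on $W_\rho$, and that the dual of $\calM$ has a
basis $\be_1, \dots, \be_r$ over $W_\rho$. Put $N = M^*$ and $V = N \otimes \calE$, and form the
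lattices $\Lambda_n$ from this basis. Fix $\rho<1$ close enough to $1$ that Lemma~\ref{lem:small}
also applies to $N$, and let $a_0, \delta, I$ be as in that lemma.

A horizontal element of $M \otimes \calE$ is a horizontal $\calE$-linear map $\phi: V \to \calE$,
and we must show that $\phi(N) \subseteq \Ed$. Let $\bs$ be a member of the basis from
Lemma~\ref{lem:small}, and write $f = \phi(\bs) = \sum f_i t^i$. It is enough to prove that
$f_{-a} = 0$ for each $a \geq a_0$, so fix such an $a$. Rescale $\phi$ so that $f$ and the
$\phi(\be_i)$ lie in $\Gamma$. Let $\epsilon(m)$ be the largest absolute value of a coefficient in
degree at most $-m$ of any of these $r+1$ series. Then $\epsilon(m) \to 0$ as $m \to \infty$.

We begin with the zero estimate. For $\nu \geq 0$, let $\bb_1, \dots, \bb_r$ be a basis of
$\Lambda_\nu$ as in Lemma~\ref{lem:basis}. The $\bb_i$ are sections over $W_\rho$. The operator
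$\theta$ is bounded on the space of such sections, and $|1/j!| \leq p^j$. So there is $c>0$,
independent of $\nu$, such that the coordinates of the $\bb_i$ have supremum norm at most
$\rho^{-cp^\nu}$ on $W_\rho$. Write $\det$ for the determinant in the basis $\be$. Since $\Lambda_\nu$
contains the $\be_i$, we have $|\det(\bb_1, \dots, \bb_r)| \geq 1$. Choose $\lambda \in \calO$ such
that
\[
D = \lambda \det(\bb_1, \dots, \bb_r)
\]
satisfies $|D|=1$. Then $D$ has norm at most $\rho^{-rcp^\nu}$ on $W_\rho$, and its reduction is a
nonzero regular function on $C$. Let $d_Q$ be the order of this reduction at a boundary point $Q$.
The coefficient of $t_Q^{d_Q}$ in $D$ is a unit, so Cauchy's inequality on $|t_Q| = \rho$ gives
$d_Q \geq -rcp^\nu$. A principal divisor has degree zero, so $\sum_Q d_Q \leq 0$. If $C$ has $b$
boundary points, we conclude that
\[
d := d_P \leq brc\, p^\nu .
\]

Now fix an integer $\ell \geq 0$ with $brc\,p^{-\ell} \leq \delta/4$. Let $n \in I$ be large, put
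$q = p^n$, and apply the above with $\nu = n - \ell$. Then
\begin{equation} \label{eq:D}
d \leq \delta q/4, \qquad |D|_\rho \leq \rho^{-\delta q/4}.
\end{equation}
Put $\bs_n = \pi_{-a,n}\bs$. By Lemma~\ref{lem:growth}, $|\bs_n|_{\Lambda_\nu} \leq \beta$, where
$\beta = c_r\, p^{(r-1)\ell}\,|\bs|_{\Lambda_0}$ does not depend on $n$. Cramer's rule gives
\[
D\bs_n = \sum_{i=1}^r D_i\bb_i, \qquad
D_i = \lambda\det(\bb_1, \dots, \bb_{i-1}, \bs_n, \bb_{i+1}, \dots, \bb_r).
\]
The bound just obtained and Lemma~\ref{lem:small} show respectively that
\begin{equation} \label{eq:Di}
|D_i| \leq \beta, \qquad |D_i|_\rho \leq \rho^{3\delta q/4}.
\end{equation}
Applying $\phi$, we obtain
\begin{equation} \label{eq:key}
D \sum_{j \in \ZZ} f_{-a+jq}\, t^{-a+jq} = \sum_{i=1}^r D_i\, \phi(\bb_i).
\end{equation}

We compare the coefficients of $t^{d-a}$, writing $[g]_m$ for the coefficient of $t^m$ in $g$. On the
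left side of \eqref{eq:key} we find
\[
[D]_d\, f_{-a} + \sum_{j \geq 1} [D]_{d-jq}\, f_{-a+jq}
+ \sum_{j \geq 1} [D]_{d+jq}\, f_{-a-jq}.
\]
Here $[D]_d$ is a unit. The first sum has absolute value at most $\rho^{q/2}$ by \eqref{eq:D}, and the
second at most $\epsilon(q)$.

On the right side we find $\sum_{i,m} [D_i]_m\, [\phi(\bb_i)]_{d-a-m}$. Each $\phi(\bb_i)$ has the form
$h(\theta)\phi(\be_l)$ with $h$ taking values in $\ZZ_p$. Its coefficients are therefore no larger than
the corresponding coefficients of $\phi(\be_l)$. By \eqref{eq:Di}, the terms with $m \leq \delta q/2$ have
absolute value at most $\rho^{\delta q/4}$. For the other terms we have $d-a-m < -\delta q/4$, so they have
absolute value at most $\beta\,\epsilon(\delta q/4)$. Altogether,
\[
|f_{-a}| \leq \max\{\rho^{q/2},\ \epsilon(q),\ \rho^{\delta q/4},\ \beta\,\epsilon(\delta q/4)\}.
\]
Letting $n \to \infty$ in $I$ gives $f_{-a}=0$.
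\end{proof}

We return to an arbitrary perfect field $k$.

\begin{theorem} \label{thm:main}
For a subgroup $\Sigma$ of $\ZZ_p$ containing $\ZZ$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every variety $X$ over $k$, the functor $j^*$ is fully faithful on overconvergent
isocrystals of type $\Sigma$.
\item[(b)] The same holds for $X = \PP^1 \setminus \{0,1,\infty\}$.
\item[(c)] The group $\Sigma$ contains no Liouville number, and every finite subset of $\Sigma$ is
admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b). We prove that (b) implies (c) in Section~\ref{sec:hyper}. Assume (c), let $\calM$
be of type $\Sigma$ on $X$, and let $\bv$ be a horizontal section of $j^*\calM$. We must show that $\bv$ is
overconvergent.

Suppose first that $X$ is smooth. Morphisms of overconvergent isocrystals glue in the Zariski topology, and
$X$ is covered by open subsets that are finite \'etale over affine space \cite{Ked05}. So we may assume that
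there is a finite \'etale map $\psi: X \to \AA^d$, with $d \geq 1$. The pushforward $\psi_*\calM$ is a finite
projective module over $K\langle x_1, \dots, x_d \rangle^\dagger$, and $\bv$ is an element of its extension to
$K\langle x_1, \dots, x_d \rangle$. Embed this module as a direct summand of a free one, and let
$g = \sum_\mu g_\mu x^\mu$ be a coordinate of $\bv$. It suffices to show that $g$ is overconvergent.

Fix an index $i$. Let $k'$ be an algebraic closure of $k(x_j: j \neq i)$, and put
$K' = K \otimes_{W(k)} W(k')$. Sending the $x_j$ to their Teichm\"uller lifts embeds
$K\langle x_j : j \neq i \rangle$ isometrically in $K'$, and defines a line in $\AA^d_{k'}$ with coordinate
$x_i$. Let $C$ be the inverse image of this line under $\psi$, a smooth curve over $k'$. The local module at
infinity of the restriction of $\psi_*\calM$ to the line is $\bigoplus_Q M_Q$, where $Q$ runs over the boundary
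points of $C$, and this decomposition is compatible with completion. By Lemma~\ref{lem:constant} and (c),
Theorem~\ref{thm:local} applies to each $M_Q$. Hence the image of $g$ in $K'\langle x_i \rangle$ lies in the field
$\Ed$ over $K'$ in the variable $1/x_i$. This means that $|g_\mu| \leq c\,\eta^{\mu_i}$ for some $c>0$ and $\eta<1$.
We may choose $c$ and $\eta$ to work for all $i$. Then $|g_\mu| \leq c\,\eta^{(\mu_1+\dots+\mu_d)/d}$, as required.

For general $X$, there is a proper surjection $X' \to X$ with $X'$ smooth \cite[Theorem~4.1]{dJ96}. The pullback
of $\bv$ to $X'$ is overconvergent by the smooth case. Its two pullbacks to $X' \times_X X'$ agree, because $j^*$ is
faithful. Overconvergent isocrystals and their morphisms satisfy descent along proper surjections
\cite[Theorem~5.1]{Laz}, so we obtain a horizontal section of $\calM$. It agrees with $\bv$ at every closed point,
and so induces $\bv$.
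\end{proof}

\begin{cor} \label{cor:qu}
Conjecture~\ref{conj:tsuzuki} holds on every variety $X$ over $k$ when $\calM_1$ and $\calM_2$ are quasi-unipotent.
Moreover, an extension of quasi-unipotent overconvergent isocrystals splits if it splits as an extension of
convergent isocrystals.
\end{cor}
\begin{proof}
Take $\Sigma = \ZZ$ in Theorem~\ref{thm:main}, and recall that quasi-unipotence is stable under extensions.
\end{proof}

Applied to $F$-isocrystals, this recovers \cite[Theorem~1.1]{Ked04a} for perfect $k$, since compatibility with
Frobenius can be checked after applying $j^*$.

\begin{cor} \label{cor:proper}
Let $X$ be a smooth proper variety over $k$, and let $U$ be a dense open subset. Then restriction of convergent
isocrystals from $X$ to $U$ is fully faithful.
\end{cor}
\begin{proof}
Convergent isocrystals on $X$ are overconvergent, and restriction from $X$ to $U$ is fully faithful on
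overconvergent isocrystals \cite[Theorem~5.2.1]{Ked07}. The restricted objects are quasi-unipotent, because a map from
a smooth curve to $U$ extends to a map from its compactification to $X$. Now apply Corollary~\ref{cor:qu} on $U$.
\end{proof}

By contrast, convergent subobjects on a dense open subset of a smooth variety need not extend; see \cite{LZ}.

Condition (c) of Theorem~\ref{thm:main} also allows many irrational exponents. For almost all
$(\alpha_1, \dots, \alpha_m) \in \ZZ_p^m$, every element of $\ZZ + \sum \ZZ\alpha_i$ outside $\ZZ$ is normal in base $p$. A
normal number $\alpha$ is not Liouville, and the set of $n$ with $\{\alpha\}_n < p^{-\ell}$ has density $p^{-\ell}$. Taking
$p^\ell > r$ shows that any $r$ normal numbers form an admissible set.

\section{Hypergeometric isocrystals} \label{sec:hyper}

We now complete the proof of Theorem~\ref{thm:main}. For each $\Sigma$ violating (c), we construct an overconvergent
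isocrystal $\calN$ of type $\Sigma$ on $X = \PP^1 \setminus \{0,1,\infty\}$, together with a morphism from $j^*\calN$ to the
trivial isocrystal that is not overconvergent. In this section the coordinate is $x$, and $\theta = x\,d/dx$.

The Liouville case is easy, and in view of \cite{Abe} we claim no novelty for it. Suppose that $\alpha \in \Sigma$ is
Liouville. After changing its sign if necessary, there are increasing integers $m_i \geq i^2$ with
$|\alpha - m_i| \leq \eta^{m_i}$ for some $\eta<1$. The series $f = \sum p^i x^{m_i}$ lies in $K\langle x \rangle$ and is not
overconvergent, whereas $g = (\theta-\alpha)f$ is overconvergent. Define $\calN$ by $\theta\be_1 = \alpha\be_1 + g\be_2$ and
$\theta\be_2 = 0$. It is an extension of two rank $1$ overconvergent isocrystals of type $\Sigma$, and the required morphism
is given by $\be_1 \mapsto f$ and $\be_2 \mapsto 1$.

For the remaining case, let $r \geq 2$ and $\alpha_1, \dots, \alpha_r \in \ZZ_p$, and put
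\[
H = \theta^r - x\prod_{i=1}^r (\theta-\alpha_i), \qquad
f = \sum_{m \geq 0} (-1)^{rm} \binom{\alpha_1}{m} \cdots \binom{\alpha_r}{m} x^m .
\]
Then $Hf=0$. Let $\calN$ be the rank $r$ connection on $X$ generated by a vector $\be$ with $H\be=0$. The next lemma is
essentially known (compare \cite{Miy}), but it has a short proof.

\begin{lemma} \label{lem:hyper}
The connection $\calN$ is an overconvergent isocrystal on $X$. If the $\alpha_i$ lie in $\Sigma$ and $\Sigma$ contains no
Liouville number, then $\calN$ is of type $\Sigma$.
\end{lemma}
\begin{proof}
We must check solvability over the field $\calE$ in the variable $x$. The matrix of $\theta$ on the basis
$\be, \theta\be, \dots, \theta^{r-1}\be$ has entries in $\ZZ[\alpha_1, \dots, \alpha_r, x, (1-x)^{-1}]$, so this basis spans a
$\theta$-stable lattice.

Suppose first that $\alpha_i = -1-n_i$ with integers $n_i \geq 0$, and put $Q(\theta) = \prod_i \binom{\theta+n_i}{n_i}$. We have
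the identity of operators
\[
H \circ Q(\theta) = Q(\theta) \circ \theta^r \circ (1-x).
\]
So $H$ has the solutions $Q(\theta)((\log x)^l/(1-x))$ for $0 \leq l<r$. They are linearly independent, having distinct degrees
in $\log x$. Thus $\calN \otimes \calE$ is unipotent, and hence solvable. By Lemma~\ref{lem:dr}, the matrix of $\binom{\theta}{j}$
has norm at most $j^{r-1}$. This matrix depends polynomially on the $\alpha_i$, and the negative integers are dense in $\ZZ_p$.
So the same bound holds for all $\alpha_i \in \ZZ_p$, which proves solvability.

The operator $H$ is Fuchsian, and its singular points $0, 1, \infty$ lie in distinct residue discs. Modulo $\ZZ$, its exponents at
these points are among $0$, $\sum_i \alpha_i$ and the $-\alpha_i$. We now use Christol's transfer theorem \cite{Chr},
\cite[Theorem~13.7.1]{Ked10}. It implies that a connection on the open unit disc which is solvable at the boundary, has only a
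regular singularity at the center, and has exponents in $\ZZ_p$ with no Liouville differences, is constant over $\calR$ with the
same exponents modulo $\ZZ$. This gives the second assertion.
\end{proof}

Suppose now that $\Sigma$ contains no Liouville number but has a finite subset that is not admissible. Then there are
$\alpha_1, \dots, \alpha_r \in \Sigma \setminus \ZZ$ with $\min_i \{\alpha_i\}_n \to 0$, and we may take $r \geq 2$ by repeating one of
them. The following proposition shows that $\be \mapsto f$ is the required morphism, and so finishes the proof of
Theorem~\ref{thm:main}.

\begin{prop} \label{prop:series}
If $\min_i \{\alpha_i\}_n \to 0$, then $f \in \ZZ_p\langle x \rangle$. If no $\alpha_i$ is an integer or a Liouville number, then $f$
has radius of convergence exactly $1$.
\end{prop}
\begin{proof}
Fix $\ell \geq 1$, and let $p^l \leq m < p^{l+1}$. If $l$ is large, then $\{\alpha_i\}_{l+\ell} < p^{-\ell}$ for some $i$. That is,
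$\alpha_i \equiv b \pmod{p^{l+\ell}}$ for an integer $b$ with $0 \leq b < p^l \leq m$. Since $\binom{b}{m}=0$, Vandermonde's identity and
the bound $|\binom{z}{j}| \leq |z/j|$ for $z \in \ZZ_p$ give
\[
\left| \binom{\alpha_i}{m} \right| \leq \max_{1 \leq j \leq m} \left| \binom{\alpha_i-b}{j} \right|
\leq p^l\,|\alpha_i-b| \leq p^{-\ell}.
\]
The other binomial coefficients are integral, so the coefficients of $f$ tend to zero.

For the second assertion, take $m = p^l$ and $b = \alpha_i \bmod p^l$. The numbers $\alpha_i - j$ for $0 \leq j<m$ represent all classes
modulo $p^l$, so $|\binom{\alpha_i}{m}| = p^l\,|\alpha_i-b|$. By hypothesis, for each $\eta<1$ this is at least a positive constant
times $\eta^m$.
\end{proof}

This case does occur. Put
\[
\alpha = \sum_{i \geq 1 \text{ odd}} p^{i^2}, \qquad
\beta = \sum_{i \geq 2 \text{ even}} p^{i^2}, \qquad
\Sigma = \ZZ + \ZZ\alpha + \ZZ\beta .
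\]
For $i^2 < n \leq (i+1)^2$, one of $\{\alpha\}_n$ and $\{\beta\}_n$ is at most $2p^{(i-1)^2-i^2}$. So the set consisting of $\alpha$ and
$\beta$ is not admissible.

To see that $\Sigma$ has no Liouville element, consider $\gamma = \sum c_i p^{i^2}$, where the integers $c_i$ depend only on the parity of
$i$ and are not all zero. Given $m \in \ZZ$ with $|m|_\infty$ large, let $l$ be least with $c_l \neq 0$ and $p^{l^2} > 4|m|_\infty$. Then
$\sum_{i \leq l} c_i p^{i^2} - m$ is a nonzero integer of archimedean size less than $p^{(l+1)^2}$. Since $p^{(l-2)^2} \leq 4|m|_\infty$, we get
$|\gamma-m| > p^{-(l+1)^2} \geq |m|_\infty^{-2}$. Thus Gauss's series ${}_2F_1(-\alpha,-\beta;1;x)$ is a counterexample to
Conjecture~\ref{conj:tsuzuki} with non-Liouville exponents.

\section{A counterexample on the disc} \label{sec:disc}

Finally, we show that Theorem~\ref{thm:local} does not extend to arbitrary solvable modules over $\Ed$, and that properness cannot be removed
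from Corollary~\ref{cor:proper}. In particular, the local theorem of \cite{Ked01} becomes false if the Frobenius structure is simply
omitted, even for modules over $\Omega[1/p]$ without logarithmic poles.

\begin{theorem}
There is a convergent isocrystal of rank $2$ on $\AA^1$ whose restriction to $\AA^1 \setminus \{0\}$ has a horizontal section $\bv$ that does
not extend to $\AA^1$. The associated $\nabla$-module $M$ over $\Ed$ at the origin is defined over $\Omega[1/p]$ and is trivial over $\calR$,
but the horizontal element $\bv \in M \otimes \calE$ does not belong to $M$.
\end{theorem}
\begin{proof}
For $n \geq 0$ put $q_n = p^{n^3}$, and define
\[
T_n = \begin{pmatrix} t^{q_{n+1}-q_n} & 1 \\ p^{n+1} & 0 \end{pmatrix}, \qquad
Y_n = T_0 \cdots T_{n-1}, \qquad G_n = Y_n' Y_n^{-1},
\]
where the prime denotes $d/dt$. Then $Y_n$ is invertible over $K[t]$, with $|Y_n| \leq 1$ and $|Y_n^{-1}| \leq p^{n(n+1)/2}$. Since
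$G_{n+1}-G_n = Y_n T_n' Y_{n+1}^{-1}$, we have
\[
|G_{n+1}-G_n| \leq p^{-n^3+(n+1)(n+2)/2}.
\]
So the $G_n$ converge to a matrix $G$ over $K\langle t \rangle$, and $H_n = Y_n^{-1}(G-G_n)Y_n$ tends to $0$.

Consider the connection $\nabla = d/dt - G$ on $K\langle t \rangle^2$. It is conjugate by $Y_n$ to $d/dt - H_n$. For fixed $m$ and large $n$, the
$m$-th power of the latter operator has norm at most $\max\{|m!|, |H_n|\} = |m!|$. So the spectral radius of $\nabla$ is at most $|m!|^{1/m}$ for
every $m$, and hence at most $p^{-1/(p-1)}$. This says that $\nabla$ defines a convergent isocrystal on $\AA^1$. In particular, its Taylor series
at the origin give a horizontal basis on the open unit disc.

Now put $\bv_n = Y_n \binom{t^{-q_n}}{0}$, viewed as a column vector. Then
\[
\bv_{n+1}-\bv_n = Y_n \begin{pmatrix} 0 \\ p^{n+1}t^{-q_{n+1}} \end{pmatrix}, \qquad
\bv_n' - G_n\bv_n = Y_n \begin{pmatrix} -q_n t^{-q_n-1} \\ 0 \end{pmatrix}.
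\]
Both expressions tend to $0$. So the $\bv_n$ converge to a horizontal vector $\bv$ over $\calO\langle t, t^{-1} \rangle$, whose first entry is
congruent to $t^{-1}$ modulo $p$. Thus $\bv$ does not extend to $\AA^1$. If its entries were in $\Ed \subset \calR$, it would be a $K$-linear
combination of the horizontal basis on the open disc, and so would involve no negative powers of $t$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe}
T. Abe, Some notes on Tsuzuki's full faithfulness conjecture,
\textit{Int. Math. Res. Not.} (2011), 4747--4755.

\bibitem{Ami}
Y. Amice, Interpolation $p$-adique,
\textit{Bull. Soc. Math. France} \textbf{92} (1964), 117--180.

\bibitem{And}
Y. Andr\'e, Filtrations de type Hasse--Arf et monodromie $p$-adique,
\textit{Invent. Math.} \textbf{148} (2002), 285--317.

\bibitem{Chr}
G. Christol, Un th\'eor\`eme de transfert pour les disques singuliers r\'eguliers,
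\textit{Ast\'erisque} \textbf{119--120} (1984), 151--168.

\bibitem{CD}
G. Christol and B. Dwork, Modules diff\'erentiels sur des couronnes,
\textit{Ann. Inst. Fourier} \textbf{44} (1994), 663--701.

\bibitem{Col}
P. Colmez, Fonctions d'une variable $p$-adique,
\textit{Ast\'erisque} \textbf{330} (2010), 13--59.

\bibitem{dJ96}
A. J. de Jong, Smoothness, semi-stability and alterations,
\textit{Publ. Math. IH\'ES} \textbf{83} (1996), 51--93.

\bibitem{dJ98}
A. J. de Jong, Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic,
\textit{Invent. Math.} \textbf{134} (1998), 301--333.

\bibitem{Dw}
B. Dwork, On exponents of $p$-adic differential modules,
\textit{J. Reine Angew. Math.} \textbf{484} (1997), 85--126.

\bibitem{DR}
B. Dwork and P. Robba, Effective $p$-adic bounds for solutions of homogeneous linear differential equations,
\textit{Trans. Amer. Math. Soc.} \textbf{259} (1980), 559--577.

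\bibitem{Ked01}
K. S. Kedlaya, Descent of morphisms of overconvergent $F$-crystals, arXiv preprint, May 2001.

\bibitem{Ked04a}
K. S. Kedlaya, Full faithfulness for overconvergent $F$-isocrystals, in
\textit{Geometric Aspects of Dwork Theory}, de Gruyter, 2004; arXiv:math/0110125.

\bibitem{Ked04b}
K. S. Kedlaya, A $p$-adic local monodromy theorem,
\textit{Ann. of Math.} \textbf{160} (2004), 93--184.

\bibitem{Ked05}
K. S. Kedlaya, More \'etale covers of affine spaces in positive characteristic,
\textit{J. Algebraic Geom.} \textbf{14} (2005), 187--192.

\bibitem{Ked07}
K. S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, I: Unipotence and logarithmic extensions,
\textit{Compos. Math.} \textbf{143} (2007), 1164--1212.

\bibitem{Ked10}
K. S. Kedlaya, \textit{$p$-adic Differential Equations}, Cambridge University Press, 2010.

\bibitem{LZ}
A. Langer and L. Zhang, Isocrystals on unibranch varieties and open immersions, arXiv:2608.26393.

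\bibitem{Laz}
C. Lazda, A note on effective descent for overconvergent isocrystals,
\textit{J. Number Theory} \textbf{237} (2022), 395--410.

\bibitem{Meb}
Z. Mebkhout, Analogue $p$-adique du th\'eor\`eme de Turrittin et le th\'eor\`eme de la monodromie $p$-adique,
\textit{Invent. Math.} \textbf{148} (2002), 319--351.

\bibitem{Miy}
K. Miyatani, Generalized hypergeometric arithmetic $\mathcal{D}$-modules under a $p$-adic non-Liouvilleness condition,
arXiv preprint.

\bibitem{Tsu96}
N. Tsuzuki, The overconvergence of morphisms of \'etale $\varphi$-$\nabla$-spaces on a local field,
\textit{Compos. Math.} \textbf{103} (1996), 227--239.

\bibitem{Tsu02}
N. Tsuzuki, Morphisms of $F$-isocrystals and the finite monodromy theorem for unit-root $F$-isocrystals,
\textit{Duke Math. J.} \textbf{111} (2002), 385--418.

\end{thebibliography}

\end{document}
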